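\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\mm}{\mathcal M}
\newcommand{\ee}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\pp}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disj}{dp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}{Problem}
\numberwithin{equation}{section}

\title{Disjoint pairs and matchings in families of small density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\it $q$-matching} is a collection of $q$ pairwise disjoint sets. We study the smallest number of $q$-matchings in a family of $k$-subsets of an $n$-element set, given the size of the family.

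We prove that, for $n\ge Ckr$ with an absolute constant $C$, an initial segment of the lexicographic order is optimal for every $q$ and every size up to that of a union of $r$ stars. This range is best possible up to the value of $C$. The statement was known for $n>n_1(k,q,r)$ by a theorem of Das, Gan and Sudakov, and, in the case $q=2$, for $n\ge Ck^2r^3$ by a theorem of Balogh, Das, Liu, Sharifzadeh and Tran.

As a consequence, we answer Ahlswede's question on the minimum number of disjoint pairs, and confirm the conjecture of Bollob\'as and Leader, for all $n$, $k$ and all families of density below an absolute constant. The main tool is an edge count in a bipartite Kneser graph.
\end{abstract}
\maketitle

\section{Introduction}

We write $[n]:=\{1,\ldots,n\}$, and $\binom Xk$ stands for the set of all $k$-element subsets ({\it $k$-sets}) of $X$. A \underline{$q$-matching} in a family $\ff$ is a set of $q$ pairwise disjoint members of $\ff$. Let $m_q(\ff)$ be the number of $q$-matchings in $\ff$, with $m_0(\ff):=1$. Thus $m_2(\ff)$ counts disjoint pairs. The \underline{star} with centre $i$ consists of all $k$-sets containing $i$, and
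$$\U_r(n):=\Big\{A\in\binom{[n]}k\ :\ A\cap[r]\ne\emptyset\Big\}$$
is a union of $r$ stars. (It is empty for $r\le0$.)

By the Erd\H os--Ko--Rado theorem \cite{EKR}, if $n\ge2k$ then every family larger than a star has a disjoint pair. Erd\H os \cite{Erd} proved that, for large $n$, every family larger than $\U_{q-1}(n)$ has a $q$-matching. Frankl \cite{Fra13} showed that $n\ge(2q-1)k-q+1$ suffices; see \cite{CLZ} for recent progress.

In 1980, Ahlswede \cite{Ahl} asked how many disjoint pairs a family $\ff\subset\binom{[n]}k$ of a given size must have. For $k=2$ the answer is due to Ahlswede and Katona \cite{AK}. In the \underline{lexicographic order}, $A$ precedes $B$ if the least element of $A\triangle B$ lies in $A$. Let $\mathcal L(n,k,s)$ consist of the first $s$ sets of $\binom{[n]}k$ in this order. Bollob\'as and Leader \cite{BL} conjectured that $\mathcal L(n,k,s)$ has the fewest disjoint pairs when $s$ is small. They also proposed a list of extremal families for all $s$, but this general form of the conjecture was disproved in \cite{BDLST}.

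Das, Gan and Sudakov confirmed the conjecture for small families when $n$ is large, and extended the problem to matchings.

\begin{thm}[\cite{DGS}]\label{thmdgs}
Let $\ff\subset\binom{[n]}k$ and $|\ff|\le|\U_r(n)|$. If $n>n_1(k,q,r)$, then
\begin{equation}\label{eqlex}
m_q(\ff)\ge m_q\big(\mathcal L(n,k,|\ff|)\big).
\end{equation}
For $q=2$ it is enough to assume that $n>108k^2r(k+r)$.
\end{thm}

For general $q$, they expect their result to hold for $n>Cr^2k^5(r^2+k^2)e^{3q}$. For $q=2$, Frankl, Kohayakawa and R\"odl \cite{FKR} obtained asymptotic results for larger $k$. The exact result was extended by Balogh, Das, Liu, Sharifzadeh and Tran.

\begin{thm}[\cite{BDLST}]\label{thmbd}
There is an absolute constant $C$ such that, for $q=2$, the conclusion of Theorem~\ref{thmdgs} holds whenever $n\ge Ck^2r^3$.
\end{thm}

A recent overview may be found in \cite{KS}. Both theorems require $k=O(\sqrt n)$, even for families smaller than two stars. The following theorem is our main result.

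\begin{thm}\label{thmmain}
There is an absolute constant $C$ such that the following holds for all positive integers $k,q,r$ and $n\ge Ckr$. If $\ff\subset\binom{[n]}k$ and $|\ff|\le|\U_r(n)|$, then \eqref{eqlex} holds.
\end{thm}

Note that $C$ does not depend on $q$. Only the value of $C$ can be improved: the statement fails for $n=kr$ whenever $k\ge2$ and $q=r\ge4$. Indeed, in this case $\binom{[n-1]}k$ has no $q$-matching and is larger than $\U_{r-1}(n)$,\footnote{We have $\binom{n-r+1}k/\binom nk>(1-1/k)^k\ge1/4\ge\binom{n-1}{k-1}/\binom nk$.} while every initial segment larger than $\U_{r-1}(n)$ has a $q$-matching.

Theorem~\ref{thmmain} can be stated with no restriction on $n$ and $k$.

\begin{cor}\label{cordens}
There is an absolute constant $c_0>0$ such that, for all $n\ge k\ge1$, every $\ff\subset\binom{[n]}k$ with $|\ff|\le c_0\binom nk$ satisfies \eqref{eqlex} for every $q$. If $s\ge(1-c_0)\binom nk$, then the complement of $\mathcal L\big(n,k,\binom nk-s\big)$ has the fewest disjoint pairs among all families of size $s$.
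\end{cor}

\begin{proof}
Put $c_0:=1/(4C)$. If $k/n\ge c_0$, then $\mathcal L(n,k,|\ff|)$ lies in a star and \eqref{eqlex} is trivial. Otherwise, $r:=\lfloor n/(Ck)\rfloor\ge n/(2Ck)$ and $|\U_r(n)|/\binom nk\ge1-(1-k/n)^r\ge c_0$, so Theorem~\ref{thmmain} applies. For the second part we argue as in \cite{DGS}. Every $k$-set is disjoint from the same number of $k$-sets, so the difference between $m_2(\ff)$ and $m_2\big(\binom{[n]}k\setminus\ff\big)$ depends only on $|\ff|$.
\end{proof}

We deduce Theorem~\ref{thmmain} from an inequality that is valid for families of every size. For a fixed $k$, put $u_q(n,r):=m_q(\U_r(n))$.

\begin{thm}\label{thmlin}
There is an absolute constant $C$ such that, for $k\ge2$, $q,r\ge1$ and $n\ge Ckr$, every $\ff\subset\binom{[n]}k$ satisfies
\begin{equation}\label{eqlin}
m_q(\ff)\ge u_q(n,r)+\big(|\ff|-|\U_r(n)|\big)\,u_{q-1}(n-k,r-1).
\end{equation}
\end{thm}

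The case $r=q$ says that, for $n\ge Ckq$, each set beyond the bound of Erd\H os forces at least $\frac{(n-k-q+1)!}{(n-qk)!\,((k-1)!)^{q-1}}$ further $q$-matchings.

Our approach shares its two-step outline with the one by which Kupavskii \cite{Kup} took several theorems on intersecting families from $n>n_0(k)$ to $n>Ck$. There, one first shows that the family is close to the conjectured extremal one, and then applies the bipartite switching trick of Kupavskii and Zakharov \cite{KZ}. In that trick, the sets outside the extremal family and the sets that they displace form the two parts of a bipartite Kneser graph. An intersecting family gives an independent set in this graph, and trading one part for the other does not decrease its size. In our problem the family is not an independent set. Instead, each edge between an extra set and a missing set is a disjoint pair that the family avoids. Lemma~\ref{lemswitch}, which is the main new step, shows that the pairs avoided in this way are at most half as many as the pairs created.

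Some other ingredients have precedents. Comparing a family with a union of stars through its missing sets appears in \cite{DGS}, and the spectrum of the Kneser graph is used for this problem in \cite{BDLST}. The splitting of a shifted family into nested sections comes from Frankl \cite{Fra13}. Lemma~\ref{lemdeg} is an elementary inequality in the spirit of the results on global functions by Keevash, Lifshitz, Long and Minzer \cite{KLLM}.

Section~\ref{sec2} contains the spectral estimates, and Section~\ref{sec3} the main lemma. Theorems~\ref{thmmain} and~\ref{thmlin} are proved in Section~\ref{sec4}. We conclude with open problems in Section~\ref{sec5}.

\section{Estimates for Kneser graphs}\label{sec2}

For families $\G,\mathcal H$, a set $Z$ and an element $v$, we put
$$\G(\bar Z):=\{G\in\G\ :\ G\cap Z=\emptyset\},\qquad \G(v):=\{G\setminus\{v\}\ :\ v\in G\in\G\},$$
and we let $\disj(\G,\mathcal H)$ be the number of pairs $(G,H)\in\G\times\mathcal H$ with $G\cap H=\emptyset$.

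In this section and the next, $k,r\ge2$ and $n\ge Ckr$. We put
$$p:=k/n,\qquad \eps:=pr\le1/C.$$
All constants hidden in $O(\cdot)$ are absolute, and $C$ is taken sufficiently large in terms of them.

Let $Y$ be a set with $n/2\le|Y|\le n$, and put $d_0:=\binom{|Y|-1}{k-1}$, $d_1:=\binom{|Y|-k-1}{k-1}$. For $h:\binom Yk\to\mathbb R$, put $(Kh)(A):=\sum_{B\cap A=\emptyset}h(B)$. Inner products and norms are taken with respect to the counting measure. The only external result that we need is the following.

\begin{thm}[see \cite{Lov}]\label{thmspec}
The space of functions on $\binom Yk$ is an orthogonal sum $V_0\oplus\ldots\oplus V_k$, and $K$ acts on $V_i$ as multiplication by $(-1)^i\binom{|Y|-k-i}{k-i}$. Here $V_0$ consists of the constants, and $V_1$ of the functions $A\mapsto\sum_{v\in A}c_v$ with $\sum_{v\in Y}c_v=0$.
\end{thm}

\begin{lem}\label{lemmix}
Let $a,b\in\{k-1,k\}$, and let $(A,B)$ be a uniformly random pair of disjoint subsets of $Y$ of sizes $a$ and $b$. For any real functions $g,g'$,
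$$|\mathrm{Cov}(g(A),g'(B))|\le3p\,\big(\E g^2\cdot\E g'^2\big)^{1/2}.$$
Moreover, $\tilde g(B):=\E[g(A)\mid B]$ has mean $\E g$ and variance at most $9p^2\,\E g^2$.
\end{lem}

\begin{proof}
For $a=b=k$ the first claim follows from Theorem~\ref{thmspec}, since $k/(|Y|-k)\le3p$. If $a=k-1$, replace $g$ by the function that averages $g$ over the $(k-1)$-subsets of a $k$-set. This preserves the covariance and does not increase $\E g^2$. Do the same with $g'$ if $b=k-1$. For the second claim, take $g':=\tilde g-\E g$.
\end{proof}

Let $\bar h$ be the average of $h$, and let $h_v$ be its average over the star with centre $v$. For a family $\G\subset\binom Yk$ we similarly put $\G_v:=|\G(v)|/d_0$. Note that $\sum_v(h_v-\bar h)=0$.

\begin{lem}\label{lemform}
Put $z:=\frac1{d_0}\sum_Ah(A)$ and $w:=\|h\|^2/d_0$. Then
$$\frac{\langle h,Kh\rangle}{d_0d_1}\ge z^2-\sum_{v\in Y}(h_v-\bar h)^2-O(p)(z^2+w).$$
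The average of $Kh$ is $(1-k/|Y|)zd_1$, and $Kh$ differs from its average by a function of norm at most $d_1\|h\|$.
\end{lem}

\begin{proof}
The $V_0$-component of $h$ contributes $(1-k/|Y|)z^2d_0d_1$ to $\langle h,Kh\rangle$. A function $\sum_{v\in A}c_v$ from $V_1$ has squared norm $\binom{|Y|-2}{k-1}\sum_vc_v^2$, and its inner product with $h$ is $d_0\sum_vc_v(h_v-\bar h)$. Hence the $V_1$-component of $h$ has squared norm
$$d_0\,\frac{|Y|-1}{|Y|-k}\sum_v(h_v-\bar h)^2,$$
and this is at most $d_0w$. The eigenvalue on $V_1$ is $-d_1$, and the eigenvalues on $V_2,\ldots,V_k$ are $O(p)d_1$ in absolute value. All three claims follow.
\end{proof}

\begin{lem}\label{lemdeg}
Let $\G\subset\binom Yk$ have size $gd_0$ and density $\mu:=gk/|Y|$. If $Z\subset Y$ and $\G_v\le f$ for all $v\in Z$, then
$$\sum_{v\in Z}(\G_v-\mu)^2\le g\big(f+5\sqrt\mu\big).$$
\end{lem}

\begin{proof}
We may assume that $f\le1$. Put $a_v:=\G_v-\mu$ for $v\in Z$ and $a_v:=0$ otherwise, and let $s:=\sum_va_v^2$. Let $\bar a$ be the average of the $a_v$ over $Y$, and put $b_v:=a_v-\bar a$. Then $\sum_vb_v=0$, $\sum_vb_v^2\le s$ and $|Y|\bar a^2\le s$. Define
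$$L(A):=\sum_{v\in A}b_v,\qquad P(A):=L(A)^2-\sum_{v\in A}b_v^2.$$
We have $\sum_{A\in\G}L(A)=d_0\sum_vb_v(\G_v-\mu)=d_0s$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqcs}
d_0^2s^2\le gd_0\Big(d_0\sum_vb_v^2\G_v+\sum_{A\in\G}P(A)\Big).
\end{equation}
Since $\sum_v\G_v=|Y|\mu$, the triangle inequality gives
$$\sum_vb_v^2\G_v\le\big(\sqrt{fs}+\sqrt{\mu s}\big)^2\le s(f+3\sqrt\mu).$$

Let $p_j$ be the probability that a random $k$-set contains $j$ given elements, and put $s_j:=\sum_vb_v^j$. Expanding $P^2$ and using $s_1=0$, we get
$$\E P^2=2p_2(s_2^2-s_4)+4p_3(2s_4-s_2^2)+p_4(3s_2^2-6s_4)\le2p_2s_2^2\le2p_1^2s^2,$$
where we used $p_4\le p_3\le p_2/4$. Therefore $\sum_{A\in\G}P(A)\le\big(|\G|\binom{|Y|}k\E P^2\big)^{1/2}\le d_0s\sqrt{2\mu}$. Substituting both bounds in \eqref{eqcs} completes the proof.
\end{proof}

\section{A bipartite graph of disjoint pairs}\label{sec3}

Let $X$ be a set of size $N:=n-r$, and put $d:=\binom{N-k}{k-1}$. Consider families
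\begin{equation}\label{eqsetup}
\mm_1\subset\ldots\subset\mm_r\subset\binom X{k-1},\qquad \T:=\binom X{k-1}\setminus\mm_r,\qquad \ee\subset\binom Xk,
\end{equation}
and assume that
\begin{equation}\label{eqshadow}
\ee(v)\subset\T\quad\text{for every }v\in X.
\end{equation}
In the application, $\mm_i$ describes the sets missing from the $i$-th star, and $\ee$ consists of the sets outside all $r$ stars. Let $G$ be the bipartite graph with parts
\begin{align*}
\pp_a:=\ &\big\{(i,D)\ :\ i\in[r-1],\ D\in\mm_i\big\},\\
\pp_b:=\ &\ee,
\end{align*}
in which $(i,D)$ is adjacent to $B$ if $D\cap B=\emptyset$. Let $\Gamma$ be the number of edges of $G$, and put
$$\Lambda:=\disj(\T,\ee)+m_2(\ee)+\sum_{1\le i<j\le r}\disj(\mm_i,\mm_j).$$
Fix $\delta:=10^{-4}$.

\begin{lem}\label{lemswitch}
If $\min\{|\pp_a|,|\pp_b|\}\le\delta\binom N{k-1}$, then $\Gamma\le\Lambda/2$.
\end{lem}

Both $\Gamma$ and $\Lambda$ may be very small compared with $|\pp_a|d$ and $|\pp_b|d$, so Lemma~\ref{lemmix} applied to $G$ is not enough. We shall also apply it inside the complement of each individual set.

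For $Z\subset X$ with $|Z|<2k$ and a family $\G$ from \eqref{eqsetup}, put $\G[Z]:=|\G(\bar Z)|/\binom{N-|Z|}{k-1}$. We use this normalisation for the $k$-uniform family $\ee$ as well. Define
$$\alpha(Z):=\sum_{i=1}^r\mm_i[Z],\qquad \beta(Z):=\T[Z]+\ee[Z].$$
Since $\mm_r[Z]+\T[Z]=1$, we always have
\begin{equation}\label{eqone}
\alpha(Z)+\beta(Z)\ge1.
\end{equation}
Fix $c:=1/200$.

\begin{lem}\label{lemlocal}
Let $\lambda>0$, and put $\lambda':=18\eps/\lambda^2$.
\begin{enumerate}
\item A vertex $(i,D)\in\pp_a$ has at most $\lambda'\alpha(D)d$ neighbours $B$ with $\alpha(D\cup B)\ge\alpha(D)+\lambda$.
\item A vertex $B\in\pp_b$ has at most $\lambda'\beta(B)d$ neighbours $(i,D)$ with $\beta(D\cup B)\ge\beta(B)+\lambda$.
\item A vertex $B\in\pp_b$ has at most $2cd$ neighbours $(i,D)$ with $\alpha(D\cup B)\le c$.
\item A vertex $(i,D)\in\pp_a$ has at most $5cd$ neighbours $B$ with $\beta(D\cup B)\le c$.
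\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{lemmix} on $Y:=X\setminus D$ to $g:=\sum_{j=1}^r\mathbf 1_{\mm_j}$. We have $0\le g\le r$, $\E g=\alpha(D)$ and $\tilde g(B)=\alpha(D\cup B)$. Hence the variance of $\alpha(D\cup B)$ over all $k$-sets $B\subset Y$ is at most $9p^2r\alpha(D)$. There are $\binom{N-k+1}k\le d/p$ such sets, and Chebyshev's inequality gives the claim.

(2) Put $Y:=X\setminus B$, and let $D$ be a random one of the $d$ sets in $\binom Y{k-1}$. By Lemma~\ref{lemmix}, $\T[D\cup B]$ has mean $\T[B]$ and variance at most $9p^2\T[B]$. The density of $\ee(\bar B)$ in $\binom Yk$ is $\frac k{|Y|-k+1}\ee[B]$, and $\ee[D\cup B]$ is $\frac{|Y|-2k+2}k$ times the density of $\ee$ among the $k$-subsets of $Y\setminus D$. Thus $\ee[D\cup B]$ has mean at most $\ee[B]$ and variance at most $9p\,\ee[B]$. So $\beta(D\cup B)$ has mean at most $\beta(B)$ and variance at most $18p\beta(B)$. Apply Chebyshev's inequality, and note that there are fewer than $r$ choices of $i$.

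(3) For $D\in\binom{X\setminus B}{k-1}$, let $g(D)$ be the number of $i<r$ with $D\in\mm_i$ if $\alpha(D\cup B)\le c$, and put $g(D):=0$ otherwise. We have to bound $d\,\E g$. On the support of $g$ we have $\tilde g(D)\le\alpha(D\cup B)\le c$. By Lemma~\ref{lemmix},
$$c\,\E g\ge\E[g\tilde g]\ge(\E g)^2-3p\,\E g^2\ge(\E g)^2-3\eps\,\E g.$$
Hence $\E g\le c+3\eps\le2c$.

(4) Put $Y:=X\setminus D$. For this ground set we have $d_0=d$. If the claim fails, then there is a family $\G\subset\ee(\bar D)$ of size $gd$, where $5c<g\le1$, such that $\beta(D\cup B)\le c$ for all $B\in\G$.

We first show that $\T[D]\le2c$. Otherwise, by Lemma~\ref{lemmix} and Chebyshev's inequality, the number of $k$-sets $B\subset Y$ with $\T[D\cup B]\le c$ is at most
$$\frac dp\cdot\frac{9p^2\,\T[D]}{(\T[D]/2)^2}\le\frac{18pd}c<|\G|,$$
a contradiction. By \eqref{eqshadow}, we have $\G(v)\subset\T(\bar D)$, and so $\G_v\le2c+O(p)$ for all $v\in Y$. Lemmas~\ref{lemform} and~\ref{lemdeg} now give
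$$\frac{2m_2(\G)}{d_0d_1}\ge g\big(g-2c-O(\sqrt p)\big).$$
On the other hand, each $B\in\G$ is disjoint from at most $c\binom{|Y|-k}{k-1}=(c+O(p))d_1$ members of $\G$. Hence $g\le3c+O(\sqrt p)$, which contradicts $g>5c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemswitch}]
Put
$$W:=\sum_{(i,D)\in\pp_a}\alpha(D)+\sum_{B\in\pp_b}\beta(B).$$
We have $\disj(\T,\ee)+m_2(\ee)\ge\frac d2\sum_{B\in\ee}\beta(B)$. For $i<r$, the inclusion $\mm_i\subset\mm_r$ implies $\sum_{j\ne i}\mm_j[D]\ge\alpha(D)/2$. Therefore
$$\sum_{i<j}\disj(\mm_i,\mm_j)\ge\frac12\sum_{(i,D)\in\pp_a}\sum_{j\ne i}|\mm_j(\bar D)|\ge\frac d4\sum_{(i,D)\in\pp_a}\alpha(D).$$
So $\Lambda\ge dW/4$, and it suffices to prove that $\Gamma\le dW/8$. We divide the edges $\{(i,D),B\}$ of $G$ into five classes, which may overlap.\vskip0.1cm

\textbf{Class 1: $\alpha(D\cup B)\le c$.} Fix $B$. If $\beta(B)>1/2$, then by Lemma~\ref{lemlocal}(3) there are at most $4c\beta(B)d$ such edges at $B$. If $\beta(B)\le1/2$, then \eqref{eqone} gives $\beta(D\cup B)\ge\beta(B)+1/4$, and by Lemma~\ref{lemlocal}(2) there are $O(\eps)\beta(B)d$ of them.\vskip0.1cm

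\textbf{Class 2: $\beta(D\cup B)\le c$.} In the same way, parts (4) and (1) of Lemma~\ref{lemlocal} show that there are at most $(10c+O(\eps))\alpha(D)d$ such edges at $(i,D)$.\vskip0.1cm

\textbf{Class 3: $\alpha(D\cup B)>c$ and $\alpha(D)\le c/2$.} By Lemma~\ref{lemlocal}(1), there are $O(\eps)\alpha(D)d$ such edges at $(i,D)$.\vskip0.1cm

\textbf{Class 4: $\beta(D\cup B)>c$ and $\beta(B)\le c/2$.} By Lemma~\ref{lemlocal}(2), there are $O(\eps)\beta(B)d$ such edges at $B$.\vskip0.1cm

\textbf{Class 5: $\alpha(D)>c/2$ and $\beta(B)>c/2$.} Let $P$ be the number of vertices of $\pp_a$ with $\alpha(D)>c/2$, and let $R$ be the number of vertices of $\pp_b$ with $\beta(B)>c/2$. Then $P+R\le2W/c$. Let $g(D)\le r$ count the former vertices with a given $D$, and let $g'$ be the indicator function of the latter. By Lemma~\ref{lemmix} on $X$, the number of edges in this class is at most
$$\binom Nkd\,\Big(\E g\,\E g'+3p\sqrt{r\,\E g\,\E g'}\Big)\le\frac{dPR}{\binom N{k-1}}+3d\sqrt{\eps PR}\le(\delta+2\sqrt\eps)\,d\,(P+R).$$
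The last step uses $\min\{P,R\}\le\delta\binom N{k-1}$.\vskip0.1cm

Every edge belongs to one of the classes. Hence
$$\Gamma\le\big(10c+2\delta/c+O(\sqrt\eps)\big)dW=\big(0.09+O(\sqrt\eps)\big)dW\le dW/8.\qedhere$$
\end{proof}

\section{Counting matchings. Proofs of Theorems~\ref{thmmain} and~\ref{thmlin}}\label{sec4}

If a $k$-set $A$ has $i$ elements in $[j]$, then the members of $\U_j(n)$ disjoint from $A$ form a copy of $\U_{j-i}(n-k)$. This has two consequences for $q,j\ge1$. First,
\begin{equation}\label{eqsum}
q\,u_q(n,j)=\sum_{A\in\U_j(n)}u_{q-1}\big(n-k,\,j-|A\cap[j]|\big).
\end{equation}
Second, the $\binom{n-j}{k-1}$ sets of $\U_j(n)\setminus\U_{j-1}(n)$ all contain $j$, so any family $\G$ of such sets satisfies
\begin{equation}\label{eqstep}
m_q\big(\U_{j-1}(n)\cup\G\big)=u_q(n,j-1)+|\G|\,u_{q-1}(n-k,j-1).
\end{equation}

\begin{proof}[Reduction of Theorem~\ref{thmmain} to Theorem~\ref{thmlin}]
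The case $k=1$ is trivial. For $k\ge2$, choose $j\in[r]$ with $|\U_{j-1}(n)|\le|\ff|\le|\U_j(n)|$. By \eqref{eqstep}, the right-hand side of \eqref{eqlin}, with $j$ in place of $r$, equals $m_q(\mathcal L(n,k,|\ff|))$.
\end{proof}

The rest of the section is devoted to the proof of Theorem~\ref{thmlin}.

\subsection{Preparations}
We use induction on $q$ and, for a fixed $q$, on $r$. For $q=1$, \eqref{eqlin} is an identity. If $r<q$, then its right-hand side is $0$. So let $r\ge q\ge2$.

By \eqref{eqstep}, the right-hand sides of \eqref{eqlin} for $r$ and for $r-1$ agree when $|\ff|=|\U_{r-1}(n)|$. As functions of $|\ff|$, the former has slope at least that of the latter. By induction on $r$, we may therefore assume that
\begin{equation}\label{eqsize}
|\ff|\ge|\U_{r-1}(n)|.
\end{equation}

A family is \underline{shifted} if replacing an element of a member by a smaller element outside that member always gives another member. For $i<j$, the \underline{$(i,j)$-shift} replaces $j$ by $i$ in each member that contains $j$ but not $i$, unless the resulting set is already in the family. Repeated shifts lead to a shifted family of the same size (see \cite{Fra87}).

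A shift does not increase $m_q$. To see this, group the $q$-matchings of $\binom{[n]}k$ by what remains after erasing $i$ and $j$. If at most one of the remaining sets has size $k-1$, then the number of matchings of $\ff$ in the group does not change. If two of them, $D$ and $D'$, have size $k-1$, then this number is a fixed multiple of $x_ix'_j+x_jx'_i$. Here $x_l$ and $x'_l$ indicate whether $D\cup\{l\}$ and $D'\cup\{l\}$ are in $\ff$. The shift sorts both $(x_i,x_j)$ and $(x'_i,x'_j)$ in decreasing order, which cannot increase this expression. So we may assume that $\ff$ is shifted.

We call the elements of $[r]$ \underline{centres}. Put $X:=[n]\setminus[r]$, $\U:=\U_r(n)$, and
$$\ee:=\ff\setminus\U,\qquad \mm:=\U\setminus\ff,\qquad \mm_i:=\Big\{D\in\binom X{k-1}\ :\ D\cup\{i\}\notin\ff\Big\}\quad(i\in[r]).$$
Since $\ff$ is shifted, \eqref{eqsetup} and \eqref{eqshadow} hold, and we use the notation of Section~\ref{sec3}. From now on, $d_0$, $d_1$ and $K$ refer to the ground set $[n]$. We have
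\begin{equation}\label{eqapprox}
\binom N{k-1}=(1-O(\eps))d_0,\qquad d=(1-O(\eps))d_1.
\end{equation}
Let $\mm'$ consist of the members of $\mm$ with exactly one centre, and put $\mm'':=\mm\setminus\mm'$.

\begin{lem}\label{lemmulti}
Let $B$ be empty or a $k$-subset of $X$. Each centre $i$ lies in $O(\eps)|\mm_i(\bar B)|$ members of $\mm''(\bar B)$. Consequently, $|\mm''|=O(\eps)|\pp_a|$ and $\disj(\mm'',\ee)=O(\eps)\Gamma$.
\end{lem}

\begin{proof}
Put $Y:=X\setminus B$, and fix $S\subset[r]$ with $i\in S$ and $2\le|S|\le k$. Suppose that $D'\in\binom Y{k-|S|}$ and $S\cup D'\notin\ff$. Since $\ff$ is shifted, every $(k-1)$-set $D$ with $D'\subset D\subset Y$ belongs to $\mm_i$. By double counting, the density of such sets $D'$ is at most the density of $\mm_i(\bar B)$ in $\binom Y{k-1}$. So there are at most $(2p)^{|S|-1}|\mm_i(\bar B)|$ of them. The sum of $(2p)^{|S|-1}$ over all $S$ is at most $(1+2p)^{r-1}-1=O(\eps)$. The last claim follows because each member of $\mm''$ contains a centre other than $r$.
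\end{proof}

\subsection{From matchings to pairs}
Put $h:=\mathbf 1_\ff-\mathbf 1_\U=\mathbf 1_\ee-\mathbf 1_\mm$ and $\Delta:=Kh$. Thus $\Delta(A)=|\ee(\bar A)|-|\mm(\bar A)|$. For $j\in[r]$, put
$$\theta_j:=u_{q-1}(n-k,r-j),\qquad \sigma_j:=u_{q-2}(n-2k,r-j-1).$$
Both sequences are nonnegative and nonincreasing, and $\sigma_1>0$ because $r\ge q$. Let $j(A):=|A\cap[r]|$. Put $\sigma(A):=\sigma_{j(A)}$ for $A\in\U$, and $\sigma(A):=\sigma_1$ for $A\notin\U$.

For $A\in\ff$ we view $\ff(\bar A)$ as a family on $n-k$ points, and we define $\omega(A)$ by
\begin{equation}\label{eqomega}
m_{q-1}(\ff(\bar A))=\omega(A)+\begin{cases}\theta_{j(A)}+\sigma(A)\Delta(A)&\text{if }A\in\U,\\ \theta_1+\sigma_1\big(d+\Delta(A)\big)&\text{if }A\in\ee.\end{cases}
\end{equation}
Then $\omega(A)\ge0$. Indeed, if $1\le j(A)<r$, then $|\ff(\bar A)|=|\U_{r-j(A)}(n-k)|+\Delta(A)$, and we apply the induction hypothesis with parameters $n-k$, $q-1$, $r-j(A)$. If $A\in\ee$, then $|\ff(\bar A)|=|\U_{r-1}(n-k)|+d+\Delta(A)$, and we apply it with $n-k$, $q-1$, $r-1$. In both cases $n-k\ge Ck(r-1)$, as required. Finally, if $j(A)=r$, then $\omega(A)=0$ for $q=2$, and $\theta_r=\sigma_r=0$ for $q\ge3$.

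Let $\V$ be the family of all $k$-sets that contain $r$ and at least one other centre. For $B\in\binom Xk$, put
$$\xi:=\sum_{A\in\V(\bar B)}\big(\sigma_{j(A)-1}-\sigma_{j(A)}\big).$$
This number does not depend on $B$. Since $|\V(\bar B)|\le r\binom{n-k-2}{k-2}=O(\eps)d$, we have $0\le\xi=O(\eps)\sigma_1d$.

\begin{lem}\label{lemphi}
The left-hand side of \eqref{eqlin} minus its right-hand side is at least $\Phi/q$, where
$$\Phi:=(2\sigma_1d-\xi)|\ee|+\sum_A\sigma(A)h(A)\Delta(A)+\sum_{A\in\ff}\omega(A).$$
\end{lem}

\begin{proof}
For a $k$-set $B$ with $j$ centres, the sum of $\sigma(A)$ over $A\in\U(\bar B)$ equals
$$\tau_j:=\sum_{A\in\U_{r-j}(n-k)}\sigma_{|A\cap[r-j]|}.$$
By \eqref{eqsum}, $\tau_1=(q-1)\theta_1$. In passing from $\tau_{j+1}$ to $\tau_j$, we add $\binom{n-k-r+j}{k-1}\ge d$ terms equal to $\sigma_1$, and we decrease $O(\eps)d$ terms by at most $\sigma_1$ each. Hence $\tau_j\ge\tau_{j+1}$. For $j=0$ the total decrease is exactly $\xi$, so $\tau_0=\tau_1+\sigma_1d-\xi$. Since $\mathbf 1_\ff=\mathbf 1_\U+h$,
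\begin{align*}
\sum_{A\in\ff}\sigma(A)\Delta(A)&=\sum_Bh(B)\tau_{j(B)}+\sum_A\sigma(A)h(A)\Delta(A)\\
&\ge(q-1)\theta_1\big(|\ee|-|\mm|\big)+(\sigma_1d-\xi)|\ee|+\sum_A\sigma(A)h(A)\Delta(A).
\end{align*}
Also, \eqref{eqsum} gives $\sum_{A\in\ff\cap\U}\theta_{j(A)}\ge q\,u_q(n,r)-\theta_1|\mm|$. Summing \eqref{eqomega} over $A\in\ff$, we obtain
$$q\,m_q(\ff)\ge q\,u_q(n,r)+q\theta_1\big(|\ee|-|\mm|\big)+\Phi.$$
It remains to note that $|\ee|-|\mm|=|\ff|-|\U|$.
\end{proof}

We now show that $\Phi\ge0$. There are two cases, according to whether Lemma~\ref{lemswitch} applies.

\subsection{Both parts of $G$ are large}
Assume that $|\pp_a|,|\pp_b|>\delta\binom N{k-1}$. Put
$$x:=\frac{|\mm|}{d_0},\qquad y:=\frac{|\ee|}{d_0},\qquad z:=y-x,\qquad w:=x+y,\qquad t:=\frac{|\T|}{\binom N{k-1}}.$$
Then $x\le r$ and $\bar h=pz$, and $z\ge-1$ by \eqref{eqsize}.

Outside $\mm''$ we have $\sigma(A)h(A)=\sigma_1h(A)$. Therefore
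$$\sum_A\sigma(A)h(A)\Delta(A)\ge\sigma_1\Big(\langle h,Kh\rangle-\sum_{A\in\mm''}\max\{-\Delta(A),0\}\Big).$$
By Lemma~\ref{lemform}, the average of $\Delta$ is at least $-d_1$, and the last sum is at most $d_1|\mm''|+d_1|\mm''|^{1/2}\|h\|$. By Lemma~\ref{lemmulti}, this is $O(\sqrt\eps)wd_0d_1$. Using $\omega\ge0$, \eqref{eqapprox} and Lemma~\ref{lemform}, we get
\begin{equation}\label{eqfar}
\frac\Phi{\sigma_1d_0d_1}\ge2y+z^2-\sum_{v=1}^n(h_v-pz)^2-O(\sqrt\eps)(w+z^2).
\end{equation}

We bound the sum over the centres first. For $v\in[r]$, Lemma~\ref{lemmulti} gives $0\le-h_v\le(1+O(\eps))|\mm_v|/d_0$. Hence $|h_v|\le1-t+O(\eps)$ and $\sum_{v\in[r]}|h_v|\le(1+O(\eps))x$. Since $px\le\eps$ and $|z|\le w$, it follows that
$$\sum_{v\in[r]}(h_v-pz)^2\le(1-t)x+O(\eps)(w+z^2).$$

Now let $v\in X$. Then $h_v-pz=a_v-b_v$, where
$$a_v:=\frac{|\ee(v)|}{d_0}-py,\qquad b_v:=\frac{|\mm(v)|}{d_0}-px.$$
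We have $|\ee(v)|\le td_0$ by \eqref{eqshadow}, and $|\mm(v)|\le r\binom{n-2}{k-2}\le\eps d_0$. Lemma~\ref{lemdeg} with $Z=X$ gives
$$\sum_{v\in X}a_v^2\le y\big(t+5\sqrt{py}\big)\le6y,\qquad \sum_{v\in X}b_v^2\le6\sqrt\eps\,x.$$
Moreover, $y\sqrt{py}=O(\sqrt\eps)(w+z^2)$. This is clear if $y\le2r$, and otherwise $1\le y\le2z$. By the Cauchy--Schwarz inequality,
$$\sum_{v\in X}(h_v-pz)^2\le ty+O(\eps^{1/4})(w+z^2).$$

Put $x':=x-(1-t)$ and $z':=y-x'$. By \eqref{eqapprox} and our assumption, $\mu:=\min\{x',y\}\ge\delta/2$. A direct calculation shows that
$$2y+z^2-(1-t)x-ty=z'^2+ty+(1-t)x'\ge z'^2+\mu,$$
and that $w+z^2\le2\mu+3z'^2+4$. Thus \eqref{eqfar} yields
$$\frac\Phi{\sigma_1d_0d_1}\ge z'^2+\mu-O(\eps^{1/4})(z'^2+\mu+1)>0.$$

\subsection{One part of $G$ is small}
Assume that $\min\{|\pp_a|,|\pp_b|\}\le\delta\binom N{k-1}$. Here we cannot afford to lose the term $\xi|\ee|$, and we recover it from $\omega$. Put $d_2:=\binom{n-2k-r}{k-1}$. We claim that every $A\in\ff\cap\V$ with $j$ centres satisfies
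\begin{equation}\label{eqgain}
\omega(A)\ge(\sigma_{j-1}-\sigma_j)|\ee(\bar A)|-\frac{\sigma_1}{d_2}\disj\big(\mm(\bar A),\ee(\bar A)\big).
\end{equation}
For $q=2$ all $\sigma_j$ equal $1$, so this follows from $\omega\ge0$. Let $q\ge3$. We count the $(q-1)$-matchings in $\ff(\bar A)$ that have at most one member in $\ee$.

The family $\U(\bar A)$ has $\theta_j$ matchings of size $q-1$, and each of its members lies in at most $\sigma_j$ of them. So at least $\theta_j-\sigma_j|\mm(\bar A)|$ of them lie in $\ff$. Each $B\in\ee(\bar A)$ can be completed to a $(q-1)$-matching by members of $\U(\bar A)$ in $\sigma_{j-1}$ ways. A given member of $\mm(\bar A)$ that is disjoint from $B$ occurs in at most $u_{q-3}(n-3k,r-j-1)$ of these completions. If such a member exists, then $j<r$, and \eqref{eqstep} gives
$$u_{q-3}(n-3k,r-j-1)=\frac{\sigma_{j-1}-\sigma_j}{\binom{n-2k-r+j}{k-1}}\le\frac{\sigma_1}{d_2}.$$
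Comparing the resulting count with \eqref{eqomega} proves \eqref{eqgain}.

Now sum \eqref{eqgain} over $A\in\ff\cap\V$. The sum of the first terms over all of $\V$ is $\xi|\ee|$. Since $\V\setminus\ff\subset\mm''$, the absent sets account for at most $\sigma_1\disj(\mm'',\ee)=O(\eps)\sigma_1\Gamma$ of it.

The second terms involve only those disjoint pairs from $\mm\times\ee$ in which the first set avoids $r$. There are at most $\Gamma+\disj(\mm'',\ee)=O(\Gamma)$ such pairs. Each of them is disjoint from at most $r\binom{n-2k-2}{k-2}=O(\eps)d_2$ members of $\V$. Therefore
\begin{equation}\label{eqrecover}
\sum_{A\in\ff}\omega(A)\ge\xi|\ee|-O(\eps)\sigma_1\Gamma.
\end{equation}

Next, $\sum_A\sigma(A)h(A)\Delta(A)$ is the sum of $(\sigma(A)+\sigma(B))h(A)h(B)$ over all unordered disjoint pairs $\{A,B\}$. We have $\sigma=\sigma_1$ on $\ee\cup\mm'$ and $0\le\sigma\le\sigma_1$ on $\mm''$. So this sum is at least
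$$2\sigma_1\Big(m_2(\ee)+m_2(\mm')-\disj(\mm',\ee)-\disj(\mm'',\ee)\Big).$$
Observe that
$$m_2(\mm')=\sum_{i<j}\disj(\mm_i,\mm_j),\qquad \disj(\mm',\ee)=\Gamma+\disj(\mm_r,\ee),\qquad d|\ee|-\disj(\mm_r,\ee)=\disj(\T,\ee).$$
Together with \eqref{eqrecover} and Lemma~\ref{lemmulti}, this gives
$$\Phi\ge2\sigma_1\big(\Lambda-(1+O(\eps))\Gamma\big).$$
By Lemma~\ref{lemswitch}, the right-hand side is nonnegative.

In both cases, the requirements on $\eps$ involve only absolute constants, so the same $C$ serves at every step of the induction. Theorem~\ref{thmlin} is proved.\qed

\section{Conclusion}\label{sec5}

We have found the minimum number of $q$-matchings in every family of density at most $c_0$. The constants $C$ and $c_0$ given by the proof are poor, and the proof says nothing about families of density between $c_0$ and $1-c_0$.

\begin{pro}
What is the smallest $C$ for which Theorem~\ref{thmmain} holds?
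\end{pro}

Already the case $q=r=2$ of Theorem~\ref{thmlin} is interesting for small $n$. It reads
\begin{equation}\label{eqtwo}
m_2(\ff)\ge\Big(|\ff|-\binom{n-1}{k-1}\Big)\binom{n-k-1}{k-1}.
\end{equation}
If $k$ divides $n$, then \eqref{eqtwo} follows by averaging the inequality $\binom t2\ge t-1$ over the partitions of $[n]$ into $k$-sets. It fails for $n=3k-1$: remove one set from a star and add all $k$-sets disjoint from that set. To the best of our knowledge, this example originates in \cite{BDLST}.

\begin{pro}
Does \eqref{eqtwo} hold for all $n\ge3k$?
\end{pro}

Finally, since we use shifting, we do not obtain all cases of equality. For $q=2$ and $n>108k^2r(k+r)$ they are listed in \cite{DGS}.

\begin{pro}
Describe all extremal families in Theorem~\ref{thmmain}.
\end{pro}

\end{document}
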